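# Zero Modes and the Light-Front Statistical Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discretized light-cone quantization (DLCQ) has been proposed as a route to the partition function of a field theory at finite temperature and density. We determine what it computes for massive scalar theories with arbitrary polynomial interactions, to all orders of perturbation theory and in any dimension with a transverse regulator. In the thermodynamic limit, DLCQ reproduces each Feynman graph with the vacuum part of every irreducible block deleted. In $\phi^4$ theory the resulting pressure is wrong at second order, and in 1+1 dimensions no temperature-independent change of the even local potential repairs it through third order. We then construct a statistical operator on the same Fock space that gives the equal-time pressure, and the thermal parton distributions at $k^+>0$, to all orders. Its interaction term is the vacuum energy density of a box-averaged potential.

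## I. Introduction

In the front form of dynamics [1], the vacuum is simple and wavefunctions are boost invariant. Both features are attractive for the description of hot and dense matter. Building on Ref. [2], Raufeisen and Brodsky [3] derived the general form of the light-front statistical operator from the Poincaré algebra. For a nonrotating system with four-velocity $u^\nu$ and temperature $T=1/\beta$, it is

$$\hat w=\exp\Big[-\beta\Big(u_\nu\hat P^\nu-\sum_l\mu_l\hat Q_l\Big)\Big].\tag{1}$$

They related its one-particle densities to parton distributions, argued that zero modes cause no difficulty, and proposed to evaluate the trace in DLCQ [4]. Such calculations exist for two-dimensional QED [5]. Kvinikhidze and Blankleider [6] showed that light-front and conventional thermal field theory are equivalent whenever the zero-temperature theories are. These arguments leave open which operator $\hat P^-$ on the DLCQ Fock space belongs in Eq. (1).

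Much is known about this question at $T=0$. Burkardt [7] found that the light-front theory misses the generalized tadpoles, which are attached to the rest of a graph at a single point. For scalars they can be restored by changing the masses and couplings. Fitzpatrick et al. [8] gave a general prescription for an effective Hamiltonian, which reduces to Burkardt's in $\phi^4$ theory. The constrained zero mode [9] can also be included, and it improves numerical convergence [10].

Closest to our problem is the observation of Taniguchi et al. [11] that DLCQ misses a one-loop contribution to scattering with exactly zero transfer of $k^+$. As they note, this does not affect measurable cross sections. The pressure of a gas, however, is built from forward amplitudes.

Here we compute the thermodynamic limit of every DLCQ graph and find the operator that restores the missing terms. It is nonlinear in averages of the field over the box. Burkardt's redefinition is its linear part, and in a medium the nonlinear part is equally important. The winding expansion [12], the electrical interpretation of Schwinger parameters [13] and the decomposition of graphs into blocks [14] are standard tools.

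Section II defines the statistical operator and states the main result. The thermodynamic limit of DLCQ graphs is derived in Section III and applied to the pressure and to parton distributions in Section IV. Section V works out the consequences for quartic interactions. Two technical proofs and our notation are in the appendices.

## II. The statistical operator in a light-like box

Consider finitely many scalar fields $\phi_a$ in 1+1 dimensions, real or complex, with masses $m_a>0$. The interaction $V(\phi)$ is a real polynomial that conserves the charges $Q_l$. We assume that the chemical potential of each species satisfies $|\mu_a|<m_a$. A theory in any dimension takes this form once a finite set of transverse modes is retained, with $m_a^2=m^2+k_\perp^2$. The same transverse regulator is understood in both forms of dynamics.

We work in the rest frame $u^\pm=1$, since a longitudinal boost only rescales the box. With $z=r^-/2$ and $k=k^+$, a real field in a box $0\le z\le L$ is

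$$\phi(z)=\sum_{k>0}\frac{1}{\sqrt{2kL}}\left(a_ke^{-ikz}+a_k^\dagger e^{ikz}\right).\tag{2}$$

We allow periodic boundary conditions, $k\in(2\pi/L)\mathbb Z$ with the zero mode omitted. If $V(-\phi)=V(\phi)$, we also allow antiperiodic ones, $k\in(2\pi/L)(\mathbb Z+\frac12)$. An overbar denotes the $k^+=0$ Fourier component, which in both cases is the average over $0\le z\le 2L$. The usual choice for $u_\nu\hat P^\nu=(\hat P^++\hat P^-)/2$ is

$$\hat H_{\rm DLCQ}=\hat H_0+L:\!\overline{V(\phi)}\!:\,,\qquad \hat H_0=\sum_{k>0}\omega(k)\,a_k^\dagger a_k,\qquad \omega(k)=\frac{|k|}{2}+\frac{m^2}{2|k|},\tag{3}$$

where a sum over species is understood.

The pressure belonging to an operator $\hat H$ is

$$p[\hat H]=\lim_{L\to\infty}\frac TL\ln{\rm Tr}\,\exp\Big[-\beta\Big(\hat H-\sum_l\mu_l\hat Q_l\Big)\Big].\tag{4}$$

Throughout, this is a power series in $V$, and the limit is taken for each coefficient. We write $p_{\rm DLCQ}=p[\hat H_{\rm DLCQ}]$. At $V=0$, substituting $k=me^\theta$ and symmetrizing in $\theta$ gives the usual ideal-gas pressure $p_0$.

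We compare Eq. (4) with the equal-time theory that has the same $V$, normal ordered in its free vacuum. Its pressure and its vacuum energy density are

$$p_{\rm ET}=p_0+\sum_G\frac{(-1)^v}{v!}c_G[V]\,I_G,\qquad \mathcal E[V]=-\sum_G\frac{(-1)^v}{v!}c_G[V]\,I_G^0.\tag{5}$$

Here $G$ runs over the connected Wick contractions of $v$ labelled vertices, and $c_G$ is the product of the couplings. The Feynman integral per unit volume is $I_G$, and $I_G^0$ is its value at $T=0$. Note that $\mathcal E[V]=V(0)+\dots$ depends on neither $T$ nor $\mu$.

Now shift the field by a constant $\chi$ and average the potential over the box. The result is a polynomial in $\chi$ whose coefficients depend on $\phi$. Insert this polynomial into $\mathcal E$ and normal order:

$$\boxed{\;\hat H=\hat H_0+L:\!\mathcal E[U_\phi]\!:\,,\qquad U_\phi(\chi)=\overline{V(\phi+\chi)}\;}\tag{6}$$

Equivalently, the light-front Hamiltonian in Eq. (1) is $\hat P^-=\hat P_0^-+2L:\!\mathcal E[U_\phi]\!:$. Our main result is that

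$$p[\hat H]=p_{\rm ET}\tag{7}$$

to all orders in $V$, for all $T>0$ and $|\mu_a|<m_a$, and for either boundary condition.

At each order, $\hat H$ is a Hermitian polynomial in the DLCQ oscillators. It conserves $P^+$ and the charges, so the Fock vacuum remains an eigenstate. The first-order term, $U_\phi(0)$, is the interaction of Eq. (3). The tree graphs of $\mathcal E$ give the stationary value of $m^2\chi^2/2+U_\phi(\chi)$, which is the classical solution of the zero-mode constraint [9]. The loop graphs of $\mathcal E$ go beyond that constraint.

## III. Feynman graphs in a medium

Let $G$ be a connected graph with $v$ vertices, $E$ oriented lines and $\ell=E-v+1$ loops. A *flow* is a set of numbers $k_e$ on the lines that is conserved at every vertex. The flows form an $\ell$-dimensional space $Z(G)$. After choosing a spanning tree, we write them as $k=\eta q$, where the $q_i$ are the values on the lines outside the tree. The matrix $\eta$ has entries $0,\pm1$.

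By a *cycle* we mean a closed path without repeated vertices. Two lines belong to the same *block* if they lie on a common cycle. A self-loop is a block by itself, and so is a *bridge*, a line that lies on no cycle. Different blocks meet only at cut vertices, and $Z(G)$ is the direct sum of the spaces $Z(B)$ of the blocks.

### A. Equal-time graphs

The thermal propagator is a sum over images,

$$D(\tau,x)=\sum_{t\in\tau+\beta\mathbb Z}e^{\mu t}\int_0^\infty\frac{d\alpha}{4\pi\alpha}\,e^{-\alpha m^2-(t^2+x^2)/4\alpha}.\tag{8}$$

On the lines of the tree, the image sums extend the time integrals to the real axis. On the remaining lines they give winding numbers $n\in\mathbb Z^\ell$. The displacements along the lines are therefore integrated subject to $\eta^Tt=\beta n$ and $\eta^Tx=0$.

We regard $n$ as the linear function $n(k)=n\cdot q$ on $Z(G)$. Charge conservation makes the chemical potentials $\mu_e$ of the lines a flow, so $\sum_e\mu_et_e=\beta n(\mu)$. The Gaussian integrals then give

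$$I_G=\sum_n\int_0^\infty d^E\alpha\;\rho(\alpha,n),\qquad \rho=\frac{\exp\left[\beta n(\mu)-\sum_e\alpha_em_e^2-\frac14\beta^2n^TA^{-1}n\right]}{(4\pi)^\ell\det A},\tag{9}$$

with $A=\eta^T{\rm diag}(\alpha)\,\eta$. Normal ordering removes the terms in which a self-loop has zero winding. Every $I_G$ is finite by Hölder's inequality, because $D$ decays exponentially in $x$ and has only a logarithmic singularity.

The matrix $A$ does not couple different blocks, so

$$I_G=\prod_B\left(I_B^0+I_B^T\right).\tag{10}$$

Here $I_B^0$ is the term with $n=0$ on $B$, and $I_B^T$ is the sum of all other terms. A self-loop has $I_B^0=0$, and a bridge has $I_B^T=0$.

### B. Light-front graphs

The imaginary-time propagator of $\hat H_0-\sum_l\mu_l\hat Q_l$ is

$$\frac1L\sum_{k\ne0}e^{-ikz}\sum_{t\in\tau+\beta\mathbb Z}\frac{\Theta(kt)}{2|k|}\,e^{-\omega(k)|t|+\mu t}.\tag{11}$$

The image sum produces the Bose factors, and the convention $\Theta(0)=0$ implements normal ordering. After the $z$ integrations, the DLCQ counterpart of $I_G$ is $L^{-\ell}\sum_qF(q)$, where

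$$F(q)=\sum_ne^{\beta n(\mu)}\int d^Et\;\delta(\eta^Tt-\beta n)\prod_e\frac{\Theta(k_et_e)}{2|k_e|}\,e^{-\omega_e(k_e)|t_e|}.\tag{12}$$

We set $F=0$ whenever some $k_e$ vanishes. Every term of $F$ is nonnegative. In Appendix A we use this to show that

$$\lim_{L\to\infty}\frac1{L^\ell}\sum_qF(q)\,h(k)=\int\frac{d^\ell q}{(2\pi)^\ell}F(q)\,h(k)\tag{13}$$

for every bounded continuous $h$. We also show there that the momenta in any fixed proper subspace of $Z(G)$ contribute nothing in the limit.

To evaluate the integral, substitute $t_e=2\alpha_ek_e$ in the region where all $k_e\neq0$. Each factor $\Theta(k_et_e)\,dt_e/2|k_e|$ becomes $d\alpha_e$ with $\alpha_e>0$. The exponent becomes $-\sum_e\alpha_em_e^2-q^TAq$, and the constraint becomes $2Aq=\beta n$. The $q$ integral then gives

$$\int\frac{d^\ell q}{(2\pi)^\ell}F(q)\,h(k)=\sum_n\int_{\kappa_e\ne0\ \text{for all}\ e}d^E\alpha\;\rho(\alpha,n)\,h(\kappa),\qquad \kappa=\frac\beta2\,\eta A^{-1}n.\tag{14}$$

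This is the integrand of Eq. (9). The only difference is the condition that no $\kappa_e$ vanish.

The flow $\kappa$ minimizes $\sum_e\alpha_ek_e^2-\beta n(k)$. It is the current in an electrical network with resistances $2\alpha_e$ and electromotive forces $\beta n$ around the loops. We need the following property.

*The current $\kappa_e$ vanishes identically in $\alpha$ if and only if $n$ vanishes on the block that contains $e$.*

If $n$ vanishes on the block, then $\kappa_e=0$ because $A$ is block diagonal. Conversely, suppose that $n(\Gamma)\neq0$ for some cycle $\Gamma$ in the block.

We may assume that $\Gamma$ contains $e$. If it does not, Menger's theorem provides a path through $e$ that joins two distinct vertices of $\Gamma$ and is otherwise disjoint from it. With the two arcs of $\Gamma$, this path forms two cycles through $e$ whose difference is $\Gamma$. At least one of them has nonzero winding.

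Now put $\alpha=1$ on $\Gamma$ and $\alpha=\xi\to\infty$ on all other lines. The minimum of the quadratic form is at most zero, so $\sum_f\alpha_f\kappa_f^2\le\beta n(\kappa)$. Hence $\kappa$ stays bounded, and its components outside $\Gamma$ tend to zero. In the limit a single current circulates on $\Gamma$. The constraint around $\Gamma$ fixes it to be $\beta n(\Gamma)/2|\Gamma|\ne0$, where $|\Gamma|$ is the number of lines in the cycle. This proves the property.

Each $\kappa_e$ is a rational function of $\alpha$, so it vanishes either identically or on a set of measure zero. The condition in Eq. (14) therefore removes exactly those windings that are trivial on at least one block. We obtain

$$\boxed{\;\lim_{L\to\infty}\frac1{L^\ell}\sum_qF(q)=\prod_BI_B^T\;}\tag{15}$$

Thus $p_{\rm DLCQ}$ is given by Eq. (5) with every $I_B^0$ deleted from Eq. (10).

The deleted terms include more than tadpoles. A vacuum block can join two or more thermal blocks, and it then describes an interaction among the particles of the medium.

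## IV. The pressure and thermal parton distributions

We now prove Eq. (7). Each term of $\mathcal E[U_\phi]$ is a connected vacuum graph, which we call a *cluster*. Every leg of every vertex $V(\phi+\chi)$ is either a $\chi$, contracted inside the cluster, or a $\phi$. Call the $\chi$ lines *cold* and the DLCQ contractions of the $\phi$ legs *hot*.

Expand the exponential in Eq. (4). The factorials from the exponential and from Eq. (5) combine into a sum over all partitions of $v$ labelled vertices into clusters, with weight $(-1)^v/v!$. The connected terms are therefore the Wick contractions $G$ of Eq. (5), with the same coefficients, and with each line coloured hot or cold. The clusters are the connected components of the cold subgraph.

Let $G_h$ and $G_c$ be the subgraphs containing all vertices and only the hot or only the cold lines. Let $G'$ be obtained by shrinking each cluster to a point. A cluster acts at a single imaginary time, so the amplitude of the coloured graph is the DLCQ amplitude of $G'$ times the vacuum integrals of the clusters.

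There is one modification. The overbar in Eq. (6) conserves momentum separately at each vertex of a cluster. The loop momenta of $G'$ are therefore restricted to the subspace $Z(G_h)\subseteq Z(G')$. If this subspace is proper, the amplitude vanishes as $L\to\infty$.

Counting lines and vertices gives $\dim Z(G')=\dim Z(G)-\dim Z(G_c)$. A coloured graph can thus survive only if

$$Z(G)=Z(G_h)\oplus Z(G_c).\tag{16}$$

Equation (16) says that the hot part of any flow is again a flow. A nonempty proper subset of the lines of a cycle cannot carry a flow, so every cycle must have a single colour. Every block then has a single colour. Conversely, any colouring of entire blocks satisfies Eq. (16).

For such a colouring, $G'$ and $G_h$ have the same flows. The blocks of $G'$ are therefore the hot blocks of $G$, with the same integrals. By Eq. (15), the amplitude tends to

$$\prod_{B\ \rm cold}I_B^0\prod_{B\ \rm hot}I_B^T.\tag{17}$$

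Summing over the colours of the blocks gives Eq. (10), and Eq. (7) follows.

With antiperiodic boundary conditions, the overbar also removes vertices with an odd number of hot legs. This removes none of the terms in Eq. (17). For even $V$ the graph is a union of cycles with no common lines, so each block has an even number of legs at every vertex.

The same operator gives the parton distributions of the medium. For a real field these are defined by $C(z)=\langle:\!\phi(r)\phi(0)\!:\rangle$ at $r^+=0$, $r^-=2z$. Join the two external legs of a graph at a two-valent vertex, and call one of them line 1. On the light front both legs are hot, and the separation supplies the weight $h=e^{-ik_1z}$ in Eq. (13).

In the equal-time theory, start from a Euclidean separation $(y_0,y_1)$, and let $\eta_1$ be the row of $\eta$ for line 1. The constraints preceding Eq. (9) become $\eta^Tt=\beta n+y_0\eta_1^T$ and $\eta^Tx=y_1\eta_1^T$. This multiplies $\rho$ by

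$$\exp\left[-y_0\kappa_1-\tfrac14(y_0^2+y_1^2)\,\eta_1A^{-1}\eta_1^T\right].\tag{18}$$

The integral is analytic for $|{\rm Im}\,y_0|<|y_1|$, because there the modulus of the integrand equals the integrand at a real separation. Put $y_0=iz$ and approach the light cone from the spacelike side, $|y_1|\to|z|$. The factor (18) has modulus at most one and tends to $e^{-i\kappa_1z}$, so dominated convergence applies.

Windings that are nontrivial on the block of line 1 reproduce the light-front result, by Eq. (14) and the colouring argument. All other windings have $\kappa_1=0$ and do not depend on $z$. To all orders, therefore,

$$C_{\rm ET}(z)=\lim_{L\to\infty}\frac1L\sum_{k>0}\frac{\langle a_k^\dagger a_k\rangle}{k}\cos kz+\text{const},\tag{19}$$

where the occupation numbers are computed with Eq. (6). They give the covariant distribution at all $k^+>0$. The constant is a term proportional to $\delta(k^+)$.

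## V. Quartic interactions

Take one real field with $V=\lambda\phi^4$ and antiperiodic boundary conditions. Then $U_\phi=\lambda\overline{\phi^4}+6\lambda\overline{\phi^2}\chi^2+\lambda\chi^4$. With the shorthand $\mathcal E(s)=\mathcal E[s\chi^2/2+\lambda\chi^4]$, Eq. (6) becomes

$$\hat H=\hat H_{\rm DLCQ}+L:\!\mathcal E\big(12\lambda\overline{\phi^2}\big)\!:\,,\qquad :\!\overline{\phi^2}\!:\;=\frac1L\sum_{k>0}\frac{a_k^\dagger a_k}{k}.\tag{20}$$

The added term is diagonal in the Fock basis. The expansion of $\mathcal E$ begins

$$\mathcal E(s)=\mathcal E(0)+\frac s2\langle:\!\chi^2\!:\rangle_{\rm vac}-\frac{s^2}{4}\left[\Pi+O(\lambda)\right]+\dots,\qquad \Pi=\int\frac{d^2k}{(2\pi)^2}\frac1{(k^2+m^2)^2}=\frac1{4\pi m^2}.\tag{21}$$

The linear term is Burkardt's mass shift $12\lambda\langle:\!\chi^2\!:\rangle_{\rm vac}$, which is of order $\lambda^3$. The quadratic term supplies the loop whose absence was noticed in Ref. [11]. It changes the energy of $j$ quanta with fixed momenta by an amount of order $j^2/L$. This vanishes for a fixed number of quanta, but it is extensive at finite density.

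Let $X=\pi^{-1}\sum_{j\ge1}K_0(j\beta m)$ be the thermal self-loop. At second order, the only temperature-dependent term that DLCQ misses is a vacuum ring between two self-loops:

$$p_{\rm ET}-p_{\rm DLCQ}=-\mathcal E(0)+36\lambda^2\,\Pi X^2+O(\lambda^3).\tag{22}$$

The one-loop thermal mass examined in Refs. [2,3] involves only a self-loop, so it cannot reveal this term. Including the normal-ordered solution of the zero-mode constraint does not remove it either. By Section IV, that solution restores only bridges, and $\phi^4$ vacuum graphs have none.

In 3+1 dimensions with a transverse cutoff $\Lambda$, Eq. (22) holds with $\Pi=\ln(1+\Lambda^2/m^2)/16\pi^2$ and the four-dimensional $X$. The discrepancy then diverges as the cutoff is removed.

One might try to absorb Eq. (22) into the quartic coupling. This works at second order but fails at third. In Appendix B we prove the following statement in 1+1 dimensions.

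*There is no local potential $\lambda V_1+\lambda^2V_2+\lambda^3V_3+\dots$, with even polynomials $V_j$ independent of $T$, whose DLCQ pressure agrees with $p_{\rm ET}$ through order $\lambda^3$ at all temperatures.*

Uncorrected DLCQ results can nevertheless be converted, provided they are known as a function of the bare mass. Regard each factor $\overline{\phi^2}$ in Eq. (20) as a separate two-valent vertex. A graph then falls into connected pieces, joined by $\mathcal E$ vertices. As in Section IV, it survives only if the pieces and the $\mathcal E$ vertices form a tree.

The pieces with $j$ such factors sum to $(-2\partial/\partial m^2)^jp_{\rm DLCQ}$. Indeed, a mass derivative of Eq. (15) subdivides a line and leaves the block structure unchanged. The sum over trees is the stationary value of the corresponding generating function, so

$$p_{\rm ET}(m^2)=p_{\rm DLCQ}(m^2+\sigma)+\tfrac12\sigma Y-\mathcal E(12\lambda Y),\tag{23}$$

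$$Y=-2\,\frac{\partial p_{\rm DLCQ}}{\partial m^2}(m^2+\sigma),\qquad \sigma=24\lambda\,\mathcal E'(12\lambda Y).\tag{24}$$

At $T=0$ one has $Y=0$, and $\sigma$ is Burkardt's shift. In a medium the shift depends on temperature.

Near a phase transition the error can be qualitative. Consider the $O(N)$ model in 2+1 dimensions, with $V=\lambda(\vec\phi^{\,2})^2/4N$. At leading order in $1/N$, all blocks are rings and the transverse cutoff can be removed. We sum these graphs in the standard way and continue the result to all $\lambda>0$. The entropy is that of a free gas of mass $M$, where

$$M^2=m^2-\frac{\lambda T}{2\pi}\ln\left(1-e^{-M/T}\right)-\frac{\lambda}{4\pi}(M-m).\tag{25}$$

The last term comes from the vacuum parts of the rings. By Eq. (15), it is absent in DLCQ.

At the quantum critical point $m\to0$ and for $T/\lambda\to0$, Eq. (25) gives $2\sinh(M/2T)=1$. The entropy is then $4/5$ of that of the free massless gas, as found by Sachdev [15]. Without the last term, $M/T\to\infty$ and this ratio tends to zero. Uncorrected DLCQ thus misses the thermodynamics of the critical point, while Eq. (6) reproduces it.

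## VI. Summary and Outlook

We have determined the thermodynamic limit of DLCQ for massive scalar theories at finite temperature and density, to all orders of perturbation theory. The result, Eq. (15), is the covariant expansion with the vacuum part of each block removed. The general form (1) of the statistical operator is unaffected. However, the expectation of Ref. [3] that the usual DLCQ spectrum suffices for thermodynamics does not hold.

The operator (6) gives the correct pressure and the correct parton distributions at $k^+>0$. It acts on the usual Fock space and needs a single zero-temperature input, the functional $\mathcal E$. In two-dimensional $\phi^4$ theory, no local even potential can replace it.

Our proofs concern the coefficients of the perturbation series. They do not establish Eq. (7) at finite coupling, where the matching of light-front and equal-time theories is already subtle at $T=0$ [8]. They also rely on positive masses and on the positivity of Eq. (12), so Goldstone bosons, Dirac fermions and gauge fields are not covered. For QCD, the next step is to find which vacuum subgraphs connect the partons of a medium at zero transfer of $k^+$.

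## Appendix A: Convergence of the momentum sums

The difficulty in Eq. (13) is the region where several $k_e$ are of order $1/L$. We may assume that $\ell\ge1$ and that $G$ has no bridge, since $F$ vanishes identically when there is one. For either boundary condition, the $q$ lie on a cubic lattice of spacing $2\pi/L$, and every contributing point has $|k_e|\ge\pi/L$ on all lines.

Let $c=\frac12\min_a(1-|\mu_a|/m_a)>0$. Let $F^*$ be the function (12) at zero chemical potential and inverse temperature $c\beta$. By Eq. (14), $F^*$ is integrable, because its integral is bounded by a finite equal-time amplitude.

Suppose that $k'=\eta q'$ satisfies $\frac12\le k_e'/k_e\le\frac32$ on every line. Then $\omega(k'_e)\le2\omega(k_e)$. Since $\omega\ge m$, it follows that

$$\omega(k_e)|t_e|-\mu_et_e\ \ge\ c\,\omega(k_e')|t_e|.\tag{A1}$$

Insert this into Eq. (12), using $\beta n(\mu)=\sum_e\mu_et_e$, and rescale the $v-1$ independent times by $c$. The result is

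$$F(q)\le(3/2)^E\,c^{1-v}\,F^*(q').\tag{A2}$$

Surround each contributing lattice point by a cube of side $\pi/(\ell L)$ centred on it. These cubes are disjoint. Inside each of them $|k_e'-k_e|\le\pi/2L\le|k_e|/2$, so Eq. (A2) applies. Averaging over the cube gives

$$L^{-\ell}F(q)\le M_G\int_{\rm cube}d^\ell q'\,F^*(q'),\tag{A3}$$

with a constant $M_G$ independent of $L$.

Let $R_\epsilon$ be the region where $\epsilon\le|k_e|\le1/\epsilon$ on all lines. A lattice point outside $R_\epsilon$ has its cube outside $R_{2\epsilon}$. All such points together contribute at most $M_G$ times the integral of $F^*$ over the complement of $R_{2\epsilon}$. This bound is independent of $L$ and tends to zero with $\epsilon$.

The region $R_\epsilon$ is a finite union of compact polytopes. On it, $F$ is a bounded-range time integral of uniformly convergent image sums, and is continuous in $q$. The Riemann sums over $R_\epsilon$ therefore converge. Letting $\epsilon\to0$ proves Eq. (13).

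Finally, a fixed proper subspace contains only $O(L^{\ell-1})$ lattice points of $R_\epsilon$. Together with the same bound outside $R_\epsilon$, this shows that its contribution tends to zero.

## Appendix B: Absence of a local correction

At first order, a term $\phi^{2j}$ in the potential contributes $-(2j-1)!!\,X^j$ to the pressure. As $T$ varies, $X$ takes all positive values, so the first-order pressure determines an even polynomial uniquely. Agreement with $p_{\rm ET}$ at order $\lambda$ forces $V_1=\phi^4$. By Eq. (22), agreement at order $\lambda^2$ then forces $V_2=-12\Pi\phi^4+\text{const}$.

Let $S$ and $R$ be the thermal parts $I_B^T$ of the blocks in which two vertices are joined by four lines and by two lines, respectively. The coefficient of $\lambda^2$ in $p_{\rm DLCQ}$ is $12S+36X^2R$. Write $p^{(3)}$ for its coefficient of $\lambda^3$. With the modified potential, the third-order coefficient is

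$$p^{(3)}-24\Pi\,(12S+36X^2R)+\text{polynomial in }X.\tag{B1}$$

There are four connected $\phi^4$ graphs with three vertices. Three of them have only one block apart from self-loops, so their deleted terms are polynomials in $X$. The fourth is a chain of two rings with a self-loop at each end. It contributes $-432X^2(\Pi+R)^2$ to $p_{\rm ET}$. The third-order coefficient of $p_{\rm ET}$ is therefore

$$p^{(3)}-864\,\Pi X^2R+\text{polynomial in }X.\tag{B2}$$

Equations (B1) and (B2) can agree only if $S$ is a polynomial in $X$.

To exclude this, let $T\to\infty$ and separate the static Matsubara mode, $D=(T/2m)e^{-m|x|}+D'$. The remainder $D'$ integrates to zero over $\tau$. Its Fourier transform is bounded by $[k^2+(2\pi jT)^2]^{-1}$ with $j\ne0$. The Hausdorff–Young inequality then gives $\int d\tau\,dx\,|D'|^s=O(T^{-2})$ for $s=2,3,4$. Expanding $\int D^4$, we find

$$S=\frac{T^3}{32m^5}+O(1).\tag{B3}$$

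The standard expansion of the self-loop is

$$X=\frac{T}{2m}-\frac1{2\pi}\ln\frac Tm+O(1).\tag{B4}$$

A polynomial in $X$ that grows like $T^3$ must be cubic. Its leading term then produces a nonzero multiple of $T^2\ln T$, which the lower powers of $X$ cannot cancel. Equation (B3) contains no such term, and the statement in Section V follows.

## Appendix C: Notation

We use $r^\pm=r^0\pm r^3$ and $k\cdot r=\frac12(k^+r^-+k^-r^+)-\vec k_\perp\cdot\vec r_\perp$, as in Ref. [3]. At fixed $r^+$ one has $|dz|=|dr^3|$, so $L$ is the length of the system in its rest frame. The oscillators satisfy $[a_k,a_{k'}^\dagger]=\delta_{kk'}$. Lines of complex fields are oriented along the flow of charge, and $k<0$ then denotes an antiparticle. The step function is $\Theta$, and $K_0$ is the modified Bessel function.
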